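# The Hardy–Ramanujan formula for meromorphic modular forms of every real weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann and Kane expressed the Fourier coefficients of meromorphic cusp forms of negative even weight on $\mathrm{SL}_2(\mathbb Z)$ as sums over the poles. We prove such a formula for every meromorphic modular form of every real weight $k\ne1$, on any cofinite group with a cusp. The series converges if $|k-1|>1/3$ and is always Cesàro summable. For $k<1$ the poles contribute exactly the terms of Hardy and Ramanujan, while for $k>1$ these terms are damped by an explicit factor. In weight $1$ we prove an Abel-summed formula. On $\mathrm{SL}_2(\mathbb Z)$ we show that the threshold is sharp: the undamped series is summable for all positive indices if and only if $k<1$ or all residues of the form vanish.

## 1. Introduction

Write $z=x+iy$, $s=\sigma+it$, $e(z)=e^{2\pi iz}$, $d\mu=y^{-2}dx\,dy$, and $(a)_j=a(a+1)\cdots(a+j-1)$.

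Let $\Gamma\subset\mathrm{SL}_2(\mathbb R)$ be a cofinite Fuchsian group in which the stabilizer of $\infty$ is $\Gamma_\infty=\pm\langle T\rangle$, where $Tz=z+1$. Let $\nu$ be a unitary multiplier system of real weight $k$. Let $f$ be meromorphic on $\mathbb H$ and at the cusps, with $f(\gamma z)=\nu(\gamma)(cz+d)^kf(z)$. For large $y$ we have $f(z)=\sum_n a_f(n)e(nz)$. The index $n$ always satisfies $e(n)=\nu(T)$.

The *Hardy–Ramanujan formula* is the identity
$$a_f(n)=\sum_w\rho_n(w),\qquad \rho_n(w)=-2\pi i\operatorname*{Res}_{z=w}f(z)e(-nz),\tag{1}$$
where $w$ runs over the poles of $f$ in $\mathbb H/\mathbb Z$.

### Previous results

Hardy and Ramanujan [HR] proved (1) for forms such as $1/E_6$. Petersson [Pe] developed the theory in negative real weight, and Ramanujan's further claims were proved in [BB, BBY].

Bringmann and Kane [BK1, Theorems 1.1 and 4.1] proved the formula, written out in a basis, for poles of any order. They assume that $\Gamma=\mathrm{SL}_2(\mathbb Z)$, that $k<0$ is even, and that $f$ is bounded at $i\infty$. They also treat $E_2^jf$ when the total weight is negative.

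Beyond negative weight, the closest results I know are the following.

* In weight $0$ on $\Gamma_0(N)$, [BK2, Corollary 1.2] gives the coefficients through analytically continued Poincaré series.
* In weight $2$, [BKLOR, Theorem 1.1(4)] gives a truncated sum over simple poles with error $O(n)$. Duke [Du] has an exact formula of this kind for CM traces of the functions $j_n$.
* For $k>2$ the relevant Poincaré series [Fa] converge absolutely. For forms without poles in $\mathbb H$ there are Rademacher-type formulas; see [CD].

The new content below is the range $0\le k\le2$, where absolute convergence fails, for forms with arbitrary poles, together with the converse theorem. The proof covers the other weights at no extra cost.

### Results

**The holomorphic part.** Let $\mathcal S$ be the finite-dimensional space of holomorphic forms of weight $k$ and multiplier $\nu$ with finite Petersson norm. It is zero for $k<0$, contains only constants for $k=0$, and is the space of cusp forms for $k\ge1$.

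For $p\in\mathcal S$ define $\langle f,p\rangle=\int_{\Gamma\backslash\mathbb H}f\bar p\,y^kd\mu$ by deleting hyperbolic discs about the poles and horodiscs at the cusps, and letting them shrink. The limit exists, as one sees by integrating along the circles and horocycles first. Define $g\in\mathcal S$ by
$$\langle g,p\rangle=\langle f,p\rangle\qquad\text{for all }p\in\mathcal S.$$
A sum over singularities cannot detect $g$.

**Poles.** Put $V_k=1$ for $k\le1$, and
$$V_k(v)=\frac1{\Gamma(k-1)}\int_0^v\xi^{k-2}e^{-\xi}d\xi\qquad(k>1).$$
For a pole $w\in\mathbb H$ put $h(w)=\operatorname{Im}w$ and
$$r_n(w)=-2\pi i\operatorname*{Res}_{z=w}f(z)e(-nz)V_k\big(-2\pi in(z-\bar w)\big).$$
Thus $r_n=\rho_n$ for $k\le1$. At a simple pole, $r_n(w)=V_k(4\pi n\operatorname{Im}w)\rho_n(w)$.

**Cusps.** For a cusp $w\in\mathbb R$, choose $c_w>0$ so that $\theta_w(z)=w-1/(c_w^2z)$ conjugates the stabilizer of $w$ to the integer translations. Write
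$$(-ic_wz)^{-k}f(\theta_wz)=\sum_mb_w(m)e(mz).$$
Put $h(w)=c_w^{-2}$ and
$$r_n(w)=e(-nw)\sum_mb_w(m)B_m(c_w),\qquad B_m(c)=\frac{2\pi}c\Big(\frac n{|m|}\Big)^{\frac{k-1}2}I_{|k-1|}\Big(\frac{4\pi\sqrt{n|m|}}c\Big).$$
The sum is over $m<0$ if $k<1$, and over $m\le0$ if $k>1$. The cases $m=0$ and $n=0$ are defined by continuity. These terms vanish for meromorphic cusp forms.

**Theorem 1.** *Let $k\ne1$. There is $\delta=\delta(\Gamma,k,\nu)>0$ with the following property. Let $n>0$, or let $n=0$ and $k<1$. Put*
$$\mathcal E_n(X)=a_f(n)-a_g(n)-\sum_{h(w)\ge1/X}r_n(w),$$
*where $w$ runs modulo $\mathbb Z$ over the poles in $\mathbb H$ and the real cusps. Then*

(a) $\ \mathcal E_n(X)\ll_{f,n,\varepsilon}X^{-\delta}+X^{\frac16-\frac{|k-1|}2+\varepsilon}$ *for $X\ge1$;*

(b) $\ \int_1^\infty|\mathcal E_n(X)|^2X^{2\delta-1}dX<\infty$.

By (a), the series converges to $a_f(n)-a_g(n)$ when $|k-1|>1/3$. This includes every integral or half-integral weight except $1$. By (b), for every $k\neq1$ it is Cesàro summable to that value, meaning that $X^{-1}\int_1^X\mathcal E_n\to0$. It also converges as $X\to\infty$ outside a set of finite logarithmic measure. I do not prove unrestricted convergence for $0<|k-1|\le1/3$.

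**Theorem 2.** *Let $k=1$ and $n>0$, and let $f$ vanish at all cusps. Then $\sum_w\rho_n(w)(\operatorname{Im}w)^u$ continues holomorphically to $\operatorname{Re}u>0$, and it tends to $a_f(n)-a_g(n)$ as $u\downarrow0$.*

**Theorem 3.** *Let $\Gamma=\mathrm{SL}_2(\mathbb Z)$ and $k\ge1$, and let $f$ have a pole in $\mathbb H$.*

(a) *Suppose that $f$ has a nonzero residue in $\mathbb H$. There is $N$ such that any $N$ consecutive positive indices include an $n$ for which*
$$\limsup_{X\to\infty}X^{-\frac{k-1}2}\Big|C-\sum_{\operatorname{Im}w\ge1/X}\rho_n(w)\Big(1-\frac1{X\operatorname{Im}w}\Big)^r\Big|>0$$
*for all $r\ge0$ and $C\in\mathbb C$.*

(b) *If all residues of $f$ in $\mathbb H$ vanish, then $k$ is an integer $\ge2$, and $\rho_n(w)=r_n(w)$ at every pole for all $n>0$.*

Together, Theorems 1 and 3 give a complete criterion on $\mathrm{SL}_2(\mathbb Z)$. Let $f$ have any real weight and multiplier, vanish at $i\infty$, and have a pole. **Then the series in (1) is Cesàro summable for all $n>0$ if and only if $k<1$ or all residues of $f$ vanish.** Its sum is then $a_f(n)-a_g(n)$.

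The quasimodular theorem of [BK1] extends as well.

**Corollary 4.** *Let $\tilde f=\sum_jE_2^jf_j$ be a finite sum, where $f_j$ is a meromorphic form of weight $-2j$ on $\mathrm{SL}_2(\mathbb Z)$ with trivial multiplier, bounded at $i\infty$. Define $\rho_n$ using $\tilde f$. Then for $n\ge1$,*
$$a_{\tilde f}(n)=\sum_{\operatorname{Im}w\ge1/X}\rho_n(w)+O(X^{-1/3+\varepsilon}).$$

For example, at $w=\frac{ai+b}{ci+d}$ one has $E_2(w)=3(c^2+d^2)/\pi$ and $E_6'(w)=-\pi i(ci+d)^8E_4(i)^2$. So for $n\ge1$ the $n$th coefficient of $E_2^3/E_6$ is
$$\frac{54}{\pi^3E_4(i)^2}\sum_{\mathfrak b=(ci+d)}\frac{e^{2\pi n/N\mathfrak b}}{N\mathfrak b}\cos\Big(\frac{2\pi n(ac+bd)}{N\mathfrak b}+8\arg(ci+d)\Big).$$
Here $ad-bc=1$, and $\mathfrak b$ runs over the primitive ideals of $\mathbb Z[i]$ in order of increasing norm.

**Method.** We order the singularities by height and study the resulting Dirichlet series. The resolvent estimate follows Selberg and Goldfeld–Sarnak [GS]. The exponent in Theorem 1(a) corresponds to the exponent $2/3$ in Good's counting theorems [Go]. Raising operators handle higher-order poles, as in [BK1], and the sum is identified by the Stokes argument of Bruinier–Funke [BF]. The converse uses Niebur's functional equation [Ni].

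## 2. Poincaré series

Put $\kappa=2-k$, $\beta=|k-1|/2$ and $s_0=\frac12+\beta$. Then $s_0(1-s_0)=\frac\kappa2(1-\frac\kappa2)$. For $\ell\in\kappa+2\mathbb Z$ define
$$(F\|_\ell\gamma)(z)=\nu(\gamma)\Big(\frac{cz+d}{|cz+d|}\Big)^{-\ell}F(\gamma z),\qquad\Delta_\ell=-y^2(\partial_x^2+\partial_y^2)+i\ell y\partial_x,$$
$$K_\ell=2iy\partial_z+\tfrac\ell2,\qquad\Lambda_\ell=-2iy\partial_{\bar z}-\tfrac\ell2.$$
We use the following standard facts [Ro, Fa].

* $\Delta_\ell$ commutes with $\|_\ell$. The operators $K_\ell$ and $\Lambda_\ell$ intertwine the actions and Laplacians of weights $\ell$ and $\ell\pm2$.
* On invariant functions, $\Delta_\ell$ is essentially self-adjoint in $L^2(d\mu)$. Its spectrum is bounded below by $\frac{|\ell|}2(1-\frac{|\ell|}2)$, and the part below $\frac14$ is a finite set of eigenvalues.
* An $L^2$ eigenfunction with eigenvalue $\frac\ell2(1-\frac\ell2)$ is $y^{\ell/2}$ times a holomorphic function.
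* If $\Gamma=\mathrm{SL}_2(\mathbb Z)$ and $\nu(T)\ne1$, the spectrum is discrete.

By [Iw, Proposition 2.8 and Lemma 2.10], uniformly in $z$,
$$\#\{\gamma\in\Gamma_\infty\backslash\Gamma:\operatorname{Im}\gamma z\ge1/X\}\ll1+X,\qquad\#\{\text{cusps }w\in\mathbb R/\mathbb Z:h(w)\ge1/X\}\ll X.\tag{2}$$

Fix $n\ge0$. For a *seed* $\varphi(y)$ put
$$\mathcal P_\ell[\varphi]=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\big(\varphi(y)e(-nx)\big)\|_\ell\gamma,\qquad P_\ell(s)=P_\ell(z,s)=\mathcal P_\ell[y^s].$$
On seeds, $K_\ell$ and $\Lambda_\ell$ act as $y\partial_y\pm(2\pi ny+\ell/2)$, and $\Delta_\ell$ acts as $-y^2\partial_y^2+4\pi^2n^2y^2+2\pi n\ell y$.

Let $A(y,s)$ be smooth for $y\ge0$ and polynomial in $s$. By (2), $\mathcal P_\ell[y^sA]$ converges in $C^\infty(\mathbb H)$ for $\sigma>1$, and
$$\mathcal P_\ell[y^sA]-A(0,s)P_\ell(s)\quad\text{is holomorphic for }\sigma>0.\tag{3}$$
If $A$ does not depend on $s$, this difference is bounded in closed vertical strips, locally uniformly in $z$.

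Fix $Y>1$ larger than the heights of all poles of $f$. Fix a smooth function $\omega$ equal to $1$ on $[0,Y]$ and to $0$ on $[2Y,\infty)$.

**Lemma 5.** *The series $P_\ell(s)$ continues meromorphically to $\sigma>\frac12$ with values in $C^\infty(\mathbb H)$, and $\mathcal P_\ell[\omega y^s]$ does so with values in $L^2$. The poles are simple, real and finite in number, and occur only where $s(1-s)$ is an eigenvalue. If the spectrum is discrete, both series continue meromorphically to $\sigma>0$.*

*For $|t|\ge1$, locally uniformly in $z$,*
$$P_\ell(z,s)\ll\frac{|t|^{1/2}}{\sigma-\frac12}\quad(\tfrac12<\sigma\le2),\qquad P_\ell(z,s)\ll_{\sigma,\varepsilon}|t|^{1-\sigma+\varepsilon}\quad(\tfrac12<\sigma\le1).\tag{4}$$

*Proof.* Put $F=\mathcal P_\ell[\omega y^s]$. The difference $P_\ell(s)-F$ is a locally finite sum, so it suffices to treat $F$. For $\sigma>1$, $F$ is bounded by (2), and $(\Delta_\ell-s(1-s))F=Q(s)$, where
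$$Q(s)=\mathcal P_\ell\big[y^{s+1}\big((4\pi^2n^2y+2\pi n\ell)\omega-2s\omega'-y\omega''\big)\big].$$
By (2), $Q(s)$ is holomorphic for $\sigma>0$ both in $L^2$ and in $C^\infty(\mathbb H)$, and $\|Q(s)\|_2\ll1+|t|$ in vertical strips. The formula $F=(\Delta_\ell-s(1-s))^{-1}Q(s)$ and elliptic regularity give the continuation and the statement about poles.

Since $|\operatorname{Im}s(1-s)|=|t|(2\sigma-1)$, we obtain
$$\|F\|_2\ll(\sigma-\tfrac12)^{-1},\qquad\|(\Delta_\ell-t^2)F\|_2\ll|t|(\sigma-\tfrac12)^{-1}.$$
The first bound in (4) therefore follows from this local estimate, valid for small concentric discs $B\Subset B'$ and $R\ge1$:
$$\sup_B|F|\ll R^{1/2}\|F\|_{L^2(B')}+R^{-1/2}\|(\Delta_\ell-R^2)F\|_{L^2(B')}.\tag{5}$$

To prove (5), embed $B'$ isometrically in a compact hyperbolic surface. On that surface, the projector onto $\sqrt{\Delta_0}\in[j,j+1)$ has $L^2\to L^\infty$ norm $O((1+j)^{1/2})$ by [Hö]. We also have
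$$\sum_{j\ge0}\frac{1+j}{(1+|j-R|)^2(j+R)^2}\ll\frac1R.$$
Cauchy–Schwarz gives $\|v\|_\infty\ll R^{1/2}\|v\|_2+R^{-1/2}\|(\Delta_0-R^2)v\|_2$ for smooth $v$. Take $v=\chi F$, with $\chi\in C_c^\infty(B')$ equal to $1$ on $B$. Then
$$(\Delta_0-R^2)v=\chi(\Delta_\ell-R^2)F+O(|F|+|\nabla F|)$$
on the support of $\chi$. Integration by parts against a larger cutoff bounds the $L^2$ norm of $\nabla F$ there by $O(R\|F\|+R^{-1}\|(\Delta_\ell-R^2)F\|)$, with norms on $B'$. This proves (5).

The second bound in (4) follows from Phragmén–Lindelöf, since $P_\ell(z,s)$ is bounded on each line $\sigma>1$. ∎

The case $\nu=1$, $n=0$ of Lemma 5 concerns the Eisenstein series of even weight $\ell$, which we denote by $P_\ell^0(s)$.

For $k\ne1$, choose $\delta$ with
$$0<\delta<\min(1,\beta),\qquad s(1-s)\notin\operatorname{spec}\Delta_\kappa\ \text{ for }s_0-\delta\le s<s_0.\tag{6}$$
Since $s_0+\kappa/2=\max(1,2-k)$, we have $\sigma+\kappa/2>0$ whenever $\sigma\ge s_0-\delta$.

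**Lemma 6.** *For $k,n$ as in Theorem 1 and $j\ge0$, the functions $P_{\kappa+2j}(s)$ are holomorphic for $\sigma\ge s_0-\delta$. So is the $L^2$-valued function $\mathcal P_\kappa[\omega y^s]$.*

*Proof.* For $j=0$ the only possible pole is $s_0$. Its residue is a multiple of the projection of $Q(s_0)$ onto the square-integrable functions $y^{\kappa/2}q(z)$ with $q$ holomorphic. By unfolding, $\langle Q(s_0),y^{\kappa/2}q\rangle$ is a multiple of the coefficient of $e(-nz)$ in $q$. Square integrability forces this coefficient to vanish if $n>0$, and also if $n=0$ and $\kappa>1$. So there is no pole.

For $j>0$, use induction and the identity
$$K_\ell P_\ell(s)=(s+\tfrac\ell2)P_{\ell+2}(s)+2\pi nP_{\ell+2}(s+1).\tag{7}$$
∎

We also need two facts about Whittaker functions:
$$W_{a,s-\frac12}=\frac{\Gamma(1-2s)}{\Gamma(1-s-a)}M_{a,s-\frac12}+\frac{\Gamma(2s-1)}{\Gamma(s-a)}M_{a,\frac12-s},\qquad M_{a,s-\frac12}(v)=v^s\big(1+O(v/|t|)\big).\tag{8}$$
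The first is the connection formula. The second holds for bounded $v>0$ and $|t|\ge1$. It follows from the recursion $j(j+2s-1)m_j=\frac14m_{j-2}-am_{j-1}$ for the Taylor coefficients of $v^{-s}M_{a,s-1/2}(v)$. By Stirling's formula, the second gamma quotient in (8) divided by the first has size $\asymp|t|^{2\sigma-1}$.

## 3. The Dirichlet series of the singularities

Let $k,n$ be as in Theorem 1. Call a function of $s$ *tame* if:

* it is meromorphic for $\sigma>\frac12$, with finitely many poles, all real;
* it is $O(|t|^{1/2})$ as $|t|\to\infty$, locally uniformly in $\sigma>\frac12$.

Call it *good* if it is also holomorphic for $\sigma\ge s_0-\delta$.

**Proposition 7.** *We have $r_n(w)\ll h(w)^{s_0}$. The series*
$$Z(s)=\sum_wr_n(w)h(w)^{s-s_0}\qquad(\sigma>1)$$
*is good, and $Z(s_0)=a_f(n)-a_g(n)$.*

The proof occupies this section. Write
$$y^{\kappa/2}V_k(4\pi ny)e(-nz)=y^{s_0}A(y)e(-nx).\tag{9}$$
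Here $A$ is entire and $A(0)\ne0$. Direct differentiation shows that (9) is an eigenfunction of $\Delta_\kappa$ with eigenvalue $s_0(1-s_0)$. Put
$$U_s=\mathcal P_\kappa[y^sA],\qquad\Phi_s=y^{-\kappa/2}U_s.$$
By (3) and Lemmas 5 and 6, $U_s(z)$ is good, locally uniformly in $z$.

For a smooth function $F$ put $\Omega(F)=fy^{-\kappa/2}F\,dz$. Then
$$\gamma^*\Omega(F)=\Omega(F\|_\kappa\gamma),\qquad d\Omega(F)=-y^{k/2}f\,\Lambda_\kappa F\,d\mu,\tag{10}$$
the latter away from the poles.

### 3.1. Poles

Define $\operatorname{Res}_w\Omega(F)$ as the limit of $\frac1{2\pi i}\oint\Omega(F)$ over shrinking circles about $w$ in a holomorphic coordinate. Only the holomorphic part of the Taylor series of $y^{-\kappa/2}F$ contributes, so the result does not depend on the coordinate. If $F$ is the function (9), then $r_n(w)=-2\pi i\operatorname{Res}_w\Omega(F)$.

Let $\tau$ run over representatives of the finitely many $\Gamma$-orbits of poles. Let $e_\tau$ be the order of the stabilizer of $\tau$ in $\Gamma/\{\pm1\}$. The operator $K^j=K_{\kappa+2j-2}\cdots K_\kappa$ involves only $\partial_z$, and its leading term is $(2iy)^j\partial_z^j$. Hence there are finitely many constants $\lambda_{\tau,j}$ such that, for all $F$ and $\gamma$,
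$$-\frac{2\pi i}{e_\tau}\operatorname{Res}_{\gamma\tau}\Omega(F)=\sum_j\lambda_{\tau,j}\big((K^jF)\|_{\kappa+2j}\gamma\big)(\tau).\tag{11}$$
The case $\gamma=1$ defines the constants, and (10) gives the general case. Put $\mathcal R(F)=\sum_{\tau,j}\lambda_{\tau,j}K^jF(\tau)$.

The operator $K^j$ sends the seed $y^sA$ to $y^sA_j(y,s)$, where $A_j$ is entire in $y$, polynomial in $s$, and $A_j(0,s)=(s+\kappa/2)_jA(0)$. So (11) gives $r_n(w)\ll h(w)^{s_0}$. If $Z_{\mathbb H}$ denotes the part of $Z$ coming from poles, it also gives
$$\begin{aligned}Z_{\mathbb H}(s)&=\sum_{\tau,j}\lambda_{\tau,j}\mathcal P_{\kappa+2j}[y^sA_j(y,s_0)](\tau),\\ \mathcal R(U_s)&=\sum_{\tau,j}\lambda_{\tau,j}\mathcal P_{\kappa+2j}[y^sA_j(y,s)](\tau).\end{aligned}\tag{12}$$
By (3) and Lemmas 5 and 6, $Z_{\mathbb H}$ is good. The two lines of (12) differ by $s-s_0$ times a function holomorphic at $s_0$. Therefore
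$$Z_{\mathbb H}(s_0)=\mathcal R(U_{s_0}).\tag{13}$$

### 3.2. Cusps

Fix a real representative $\mathfrak a$ of a class of cusps, and one of the finitely many exponents $m$ occurring in $r_n(\mathfrak a)$. In this subsection, $w$ runs over the real points of $\Gamma\mathfrak a$ modulo $\mathbb Z$. The number $|b_w(m)|$ does not depend on $w$, and the power series of the Bessel function gives
$$B_m(c)=c^{-2s_0}\big(C_m+O(c^{-2})\big).$$
Hence $r_n(w)\ll h(w)^{s_0}$. The corresponding part $Z_{\mathfrak a,m}$ of $Z$ is $C_mL(s)$ plus a series converging absolutely for $\sigma>0$, where
$$L(s)=\sum_wb_w(m)e(-nw)h(w)^s.$$

Let $f_w^{(m)}$ be the $m$th Fourier term of $f$ at $w$, so that $f_w^{(m)}(\theta_wz)=(-ic_wz)^kb_w(m)e(mz)$. It satisfies $f_{\gamma w}^{(m)}(\gamma z)=\nu(\gamma)(cz+d)^kf_w^{(m)}(z)$. For $y>0$ define the good function
$$J_{\mathfrak a,m}(y,s)=-\int_{\theta_{\mathfrak a}[iy,iy+1]}f_{\mathfrak a}^{(m)}\Phi_s\,dz.$$
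We unfold this for $\sigma>1$. A coset with $\gamma\mathfrak a=\infty$ contributes $0$, because $m\ne n$. The others give
$$J_{\mathfrak a,m}(y,s)=\sum_wb_w(m)e(-nw)h(w)^sH(h(w),y,s),\tag{14}$$
$$H(h,y,s)=\int_{\mathbb R}(-iz)^{-\kappa}e(mz)\Big(\frac y{|z|^2}\Big)^{s-\frac\kappa2}A\Big(\frac{hy}{|z|^2}\Big)e\Big(\frac{nhx}{|z|^2}\Big)dx.$$
For $\sigma>\frac12$ we have $H(h,y,s)=H(0,y,s)+O(h)$, uniformly in $t$. So $J_{\mathfrak a,m}(y,s)-H(0,y,s)L(s)$ is holomorphic there and bounded in closed vertical strips.

The classical Fourier integrals [GR, 3.384 and 8.381] give
$$\frac{y^{\kappa/2}H(0,y,s)}{A(0)}=\begin{cases}\dfrac{\pi^s|m|^{s-1}e^{2\pi|m|y}}{\Gamma(s+\kappa/2)}W_{\frac\kappa2,s-\frac12}(4\pi|m|y),&m<0,\\[3mm]\dfrac{\pi2^{2-2s}y^{1-s}\Gamma(2s-1)}{\Gamma(s+\kappa/2)\Gamma(s-\kappa/2)},&m=0.\end{cases}$$
Recall that $m=0$ occurs only when $\kappa<1$. So for each $s$ with $\sigma>\frac12$ and $s+\kappa/2\notin\mathbb Z_{\le0}$, some $y$ has $H(0,y,s)\ne0$. By (8) and Stirling's formula, $|H(0,1,s)|\asymp|t|^{-1/2}$ for large $|t|$, locally uniformly in $\sigma>\frac12$. It follows that $L$ is meromorphic for $\sigma>\frac12$, with finitely many poles, all real and less than $s_0-\delta$.

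For the growth of $L$ we average over $y\in[1,2]$. The estimate $|H(0,y,s)|\asymp|t|^{-1/2}$ is uniform for these $y$. The proof of Lemma 5, together with (3), shows that $U_s$ is bounded in $L^2$ on compact sets, uniformly for $|t|\ge1$. Hence $\int_1^2|J_{\mathfrak a,m}(y,s)|\,dy\ll1$, and so $L(s)\ll|t|^{1/2}$. Thus $L$ and $Z_{\mathfrak a,m}$ are good.

Next we claim that, for all $y>0$,
$$c^{-2s_0}H(c^{-2},y,s_0)=B_m(c).\tag{15}$$
Put $u=-iz$ and $\alpha=2\pi n/c^2$. The left side equals
$$2\pi c^{k-2}\cdot\frac1{2\pi i}\int_{\operatorname{Re}u=y}e^{2\pi|m|u}\,G(u)\,du,\qquad G(u)=u^{k-2}e^{\alpha/u}V_k\Big(\frac{2\alpha y}{u(2y-u)}\Big).$$

For $k<1$, termwise Laplace inversion gives
$$2\pi c^{k-2}\sum_{j\ge0}\frac{\alpha^j(2\pi|m|)^{1-k+j}}{j!\,\Gamma(2-k+j)}=B_m(c).$$

For $k>1$, a change of variable in $V_k$ gives
$$G(u)=\frac{\alpha^{k-1}}{\Gamma(k-1)\,u}\int_0^{2y/(2y-u)}v^{k-2}e^{\alpha(1-v)/u}dv.$$
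This is holomorphic for $\operatorname{Re}u<2y$, $u\ne0$, and is $O(|u|^{-k})$ at infinity. So the contour integral equals the residue at $0$. Replacing the upper limit by $1$ changes $G$ by a function holomorphic at $0$, as the substitution $v=1+u\xi$ shows. The beta integral now gives
$$2\pi c^{k-2}\sum_{j\ge0}\frac{\alpha^{k-1+j}(2\pi|m|)^j}{j!\,\Gamma(k+j)}=B_m(c).$$
This proves (15).

By (15), $Z_{\mathfrak a,m}(s)$ is the series (14) with $H(h,y,s)$ replaced by $H(h,y,s_0)$. After subtracting $H(0,y,s)L(s)$ and $H(0,y,s_0)L(s)$ respectively, the two series converge absolutely at $s_0$ and agree term by term. Hence
$$Z_{\mathfrak a,m}(s_0)=J_{\mathfrak a,m}(y,s_0)\qquad\text{for all }y>0.\tag{16}$$

### 3.3. The value at $s_0$

Since (9) is an eigenfunction,
$$(\Delta_\kappa-s(1-s))U_s=-2(s-s_0)\mathcal P_\kappa[y^{s+1}A'].$$
Setting $s=s_0$ shows that $\Phi=\Phi_{s_0}$ is a harmonic Maass form of weight $\kappa$.

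By Lemma 6, $U_{s_0}$ is square integrable near each cusp, once (9) is subtracted at $\infty$. Separation of variables then shows that the expansion of $\Phi$ at a cusp has the form
$$\epsilon\,e(-nz)+\sum_{m\ge0}c^+(m)e(mz)+c^-(0)y^{k-1}+\sum_{m<0}c^-(m)\Gamma(k-1,4\pi|m|y)e(mz).\tag{17}$$
Here $\epsilon=1$ at $\infty$ and $\epsilon=0$ at inequivalent cusps. Also $c^+(0)=0$ if $k<1$, and $c^-(0)=0$ if $k>1$.

Define $p$ by $\Lambda_\kappa U_{s_0}=y^{k/2}\bar p$. Harmonicity means that $p$ is holomorphic. By (17), $p$ is holomorphic at the cusps, and it vanishes there if $k>1$. So $p\in\mathcal S$, and $p$ does not depend on $f$.

Apply Stokes' theorem and (10) on $\Gamma\backslash\mathbb H$ with the discs and horodiscs removed. This gives
$$\langle f,p\rangle=\lim_{y\to\infty}\sum_{\mathfrak a}\int_{\theta_{\mathfrak a}[iy,iy+1]}f\Phi\,dz-\mathcal R(U_{s_0}).$$
Insert the Fourier expansion of $f$ at each cusp. By (16), the exponents $m$ treated in §3.2 contribute $-Z_{\mathfrak a,m}(s_0)$. By (17), the remaining exponents contribute $a_f(n)+o(1)$ in total. With (13) we obtain
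$$Z(s_0)=a_f(n)-\langle f,p\rangle.$$

Apply this identity to $g$ in place of $f$. Its series $Z$ is zero, so $a_g(n)=\langle g,p\rangle=\langle f,p\rangle$. This proves Proposition 7. ∎

## 4. Proofs of Theorem 1 and Corollary 4

**Proof of Theorem 1(b).** Let $S(X)=\sum_{h(w)\ge1/X}r_n(w)$. For large $\operatorname{Re}u$,
$$\int_0^\infty\big(S(X)-Z(s_0)\mathbf 1_{X\ge1}\big)X^{-u-1}dX=\frac{Z(s_0+u)-Z(s_0)}u.$$
The right side is holomorphic for $\operatorname{Re}u\ge-\delta$.

Since $s_0-\delta>\frac12$ and $Z$ is bounded on lines $\sigma>1$, Phragmén–Lindelöf improves the tame bound to $Z(s)\ll|t|^{1/2-c}$ for $\sigma\ge s_0-\delta$, with some $c>0$. So the right side is square integrable on vertical lines, uniformly in bounded strips within $\operatorname{Re}u\ge-\delta$. Its inverse Mellin transform is therefore independent of the line. Plancherel's theorem on $\operatorname{Re}u=-\delta$ gives (b).

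**Proof of Theorem 1(a).** Let $X$ be large and put $\eta=X^{-1/3}$.

We first count singularities in a short range. The series $\sum_wh(w)^s$ is tame, with simple poles in $(\frac12,1]$. Indeed, an orbit of poles contributes $P_0^0(\tau,s)/e_\tau$. For a class of cusps, the constant term of $P_0^0(s)$ there is
$$\epsilon y^s+\sqrt\pi\,\frac{\Gamma(s-\frac12)}{\Gamma(s)}\,y^{1-s}\sum_wh(w)^s$$
by [Iw, Theorem 3.4]. As in §3.2, the local $L^2$ bound shows that the average of its absolute value over $y\in[1,2]$ is $O(1)$ for $|t|\ge1$. Stirling's formula then gives the tame bound.

Take a smooth majorant of $\mathbf 1_{[1,1+\eta]}$ whose Mellin transform is $O(\eta(1+\eta|t|)^{-2})$. Mellin inversion and a shift to $\sigma=\frac12+\varepsilon$ give
$$\#\{w:X\le1/h(w)\le(1+\eta)X\}\ll\eta X+X^{\frac12+\varepsilon}\eta^{-\frac12}\ll X^{\frac23+\varepsilon}.\tag{18}$$

Now choose a smooth $\psi$ equal to $1$ on $[0,1]$ and to $0$ on $[1+\eta,\infty)$, with $\psi^{(j)}\ll_j\eta^{-j}$. Its Mellin transform $\hat\psi(u)$ has a single pole, at $0$, with residue $1$, and $\hat\psi(u)\ll|u|^{-1}(1+\eta|u|)^{-2}$. Shifting the contour to $\operatorname{Re}u=-\beta+\varepsilon$ gives
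$$\begin{aligned}\sum_wr_n(w)\psi\Big(\frac1{Xh(w)}\Big)&=\frac1{2\pi i}\int Z(s_0+u)\hat\psi(u)X^udu\\&=Z(s_0)+O\big(X^{-\delta}+X^{-\beta+\varepsilon}\eta^{-1/2}\big).\end{aligned}$$
By (18), the left side differs from $S(X)$ by $O(X^{2/3-s_0+\varepsilon})=O(X^{1/6-\beta+\varepsilon})$. This proves (a). ∎

**Proof of Corollary 4.** We use the standard decomposition of quasimodular forms into derivatives; compare [WZ]. Put $\Theta=\frac1{2\pi i}\frac d{dz}$. By the Serre derivative and Ramanujan's identity $12\,\Theta E_2=E_2^2-E_4$,
$$\Theta^jf_j=(-2j)_j(E_2/12)^jf_j+(\text{lower powers of }E_2).$$
The coefficients of the lower powers are modular and bounded at $i\infty$. Since $(-2j)_j\ne0$, descending induction gives $\tilde f=\sum_j\Theta^jf_j^*$, with $f_j^*$ modular of weight $-2j$ and bounded at $i\infty$.

The operator $\Theta$ multiplies both the $n$th coefficient and $\rho_n(w)$ by $n$. So it suffices to treat each $f_j^*$. For these forms the cusp terms and $a_g(n)$ vanish.

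For $j\ge1$ the series converges absolutely, with tail $O(X^{-1})$ by (2). For $j=0$, the Laplacian on $\mathrm{SL}_2(\mathbb Z)$ has no eigenvalue in $(0,\frac14)$ in weight $0$ [Iw, Chapter 11], and hence none in weight $2$. So (6) allows any $\delta<\frac12$, and Theorem 1(a) gives the result. ∎

## 5. Proof of Theorem 2

Here $\kappa=1$, $s_0=\frac12$ and $A=e^{2\pi ny}$. Formulas (10)–(12) remain valid. Put $s=\frac12+u$. Since $\Delta_{\pm1}\ge\frac14$, Lemma 5, (7) and (12) show that $Z_{\mathbb H}(s)=\sum_w\rho_n(w)(\operatorname{Im}w)^u$ is holomorphic for $\operatorname{Re}u>0$.

Put $U_u^\pm=\mathcal P_{\pm1}[\omega y^sA]$, which lies in $L^2$ for $u>0$. Computing on seeds gives
$$K_{-1}U_u^-=uU_u^++Q_u^+,\qquad\Lambda_1U_u^+=uU_u^-+Q_u^-,$$
where
$$Q_u^+=\mathcal P_1[(4\pi n\omega+\omega')y^{s+1}A],\qquad Q_u^-=\mathcal P_{-1}[\omega'y^{s+1}A].$$
Both $Q_u^\pm$ are holomorphic at $u=0$, in $L^2$ and in $C^\infty(\mathbb H)$.

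The elliptic operator $\mathcal D(F^+,F^-)=(K_{-1}F^-,\Lambda_1F^+)$ is formally skew-adjoint, and its square is $\frac14-(\Delta_1\oplus\Delta_{-1})$. It is therefore essentially skew-adjoint. By the spectral theorem, $-u(\mathcal D-u)^{-1}$ tends strongly to the projection $\Pi$ onto $\ker\mathcal D$ as $u\downarrow0$. Hence
$$u(U_u^+,U_u^-)\to-\Pi(Q_0^+,Q_0^-)$$
in $L^2$, and also in $C^\infty(\mathbb H)$ by ellipticity. The first component of the limit vanishes, by the unfolding in Lemma 6. The second lies in $\ker K_{-1}$, so it equals $y^{1/2}\bar p$ with $p\in\mathcal S$.

By (3) and (7), it follows that $uP_{1+2j}(s)\to0$ for all $j\ge0$. So (12) gives $Z_{\mathbb H}(s)-\mathcal R(U_u^+)\to0$. The cutoff does not affect $\mathcal R$, because $\omega=1$ near all poles.

Apply Stokes' theorem to $\Omega(U_u^+)$. There are no boundary terms at the cusps, since $f$ decays exponentially and $U_u^+\in L^2$. Thus
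$$\mathcal R(U_u^+)=-\int y^{1/2}fQ_u^-\,d\mu-\int y^{1/2}f\,uU_u^-\,d\mu.$$
The first term unfolds to $-a_f(n)\int\omega'(y)y^udy$, which tends to $a_f(n)$. The second tends to $-\langle f,p\rangle$. Applying the same computation to $g$ gives $\langle f,p\rangle=\langle g,p\rangle=a_g(n)$. ∎

## 6. Proof of Theorem 3

### Part (b)

Let $\sum_{j\ge0}\alpha_j(z-\tau)^{-j-1}$ be the principal part of $f$ at a pole $\tau$. Modularity gives
$$\operatorname{Res}_{\gamma\tau}f=\nu(\gamma)(c\tau+d)^{k-2}\sum_j\alpha_j\binom{k-2}j\Big(\frac c{c\tau+d}\Big)^j.$$
The quotient $c/(c\tau+d)$ takes infinitely many values, so $\alpha_j\binom{k-2}j=0$ for all $j$. Hence $k-2$ is a nonnegative integer, and $\alpha_j=0$ for $j\le k-2$.

For such $k$, the function $e(-nz)\big(1-V_k(-2\pi in(z-\bar\tau))\big)$ is a polynomial of degree at most $k-2$. Therefore $\rho_n(\tau)=r_n(\tau)$.

### Part (a)

For $n>0$ define
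$$D(s)=-2\pi i\sum_w(\operatorname{Res}_wf)\,e(-n\operatorname{Re}w)(\operatorname{Im}w)^{s-\kappa/2}=\sum_{\tau,j}\lambda_{\tau,j}(\kappa)_jP_{\kappa+2j}(\tau,s).$$
The second equality is (11) with $F=y^{\kappa/2}$. Using (11) with $F=y^{\kappa/2}e(-nz)$, and then (3), we find that
$$\sum_w\rho_n(w)(\operatorname{Im}w)^{s-\kappa/2}-D(s)\quad\text{is holomorphic for }\sigma>0.\tag{19}$$

Choose a height at which $f$ has a nonzero residue, and let $N$ be the number of poles modulo $\mathbb Z$ at that height. By the Vandermonde determinant, any $N$ consecutive indices include an $n$ for which the coefficient of $D$ at that height is nonzero. Fix such an $n$. We show that $D$ has infinitely many poles on the line $\sigma=\frac12$.

**Step 1: a functional equation.** Put
$$\mathcal F_\ell(s)=\mathcal P_\ell\big[(4\pi n)^{-s}M_{-\ell/2,s-1/2}(4\pi ny)\big].$$
This is an eigenfunction of $\Delta_\ell$ with eigenvalue $s(1-s)$. By (2) and (8), $\mathcal F_\ell-P_\ell$ is holomorphic for $\sigma>0$, and
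$$\mathcal F_\ell(\tau,s)-P_\ell(\tau,s)\ll1/t\qquad(\tfrac18\le\sigma\le2,\ t\ge1).\tag{20}$$

We claim that $\mathcal F_\ell$ is meromorphic for $\sigma>0$, and that for $\frac18\le\sigma\le\frac78$ and $t\ge1$,
$$\mathcal F_\ell(s)=\chi_\ell(s)\mathcal F_\ell(1-s)+\frac{d_\ell(s)}{\zeta(2s)}P_\ell^0(1-s),\qquad\chi_\ell\ll t^{2\sigma-1},\quad d_\ell\ll t^{-1/2}.\tag{21}$$
Here $\chi_\ell$ and $d_\ell$ are holomorphic, and the last term is absent if $\nu(T)\ne1$.

Suppose first that $\nu(T)\ne1$. Lemma 5 gives the continuation. By (8), there is $\chi_\ell$ of the stated size such that the seed of $\mathcal F_\ell(s)-\chi_\ell(s)\mathcal F_\ell(1-s)$ is a multiple of the exponentially decaying function $W_{-\ell/2,s-1/2}(4\pi ny)$. Splitting the seeds with $\omega$ and using Lemma 5 shows that this difference lies in $L^2$. It is an eigenfunction, so it vanishes when $s(1-s)\notin\mathbb R$, and hence identically.

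Now suppose that $\nu(T)=1$. Dividing $\nu$ by the multiplier of the $2k$th power of Dedekind's eta function gives a character of $\mathrm{PSL}_2(\mathbb Z)$. The abelianization of this group has order $6$ and is generated by $T$. So $k$ is even and $\nu=1$.

For $\ell=0$, the continuation and (21) are then Niebur's theorem [Ni]; see also [Fa]. In our normalization,
$$\chi_0(s)=(\pi n)^{1-2s}\frac{\Gamma(s+\frac12)}{\Gamma(\frac32-s)},\qquad d_0(s)=\sqrt\pi\,\frac{\Gamma(s-\frac12)}{\Gamma(s)}\sum_{d\mid n}d^{1-2s}.$$
Comparing leading terms of seeds shows that $K_\ell$ and $\Lambda_\ell$ send $\mathcal F_\ell(s)$ to $(s\pm\ell/2)\mathcal F_{\ell\pm2}(s)$, and likewise for $P_\ell^0(s)$. So (21) holds for every even $\ell$, with both coefficients multiplied by the bounded factor $(1-s)_{|\ell|/2}/(s)_{|\ell|/2}$.

**Step 2: infinitely many poles.** Put $D^*(s)=\zeta(2s)D(s)$, and work in the region $\frac18\le\sigma\le2$, $t\ge1$. There $\zeta(2s)\ll t^{1/2}$. By (4), (20) and (21), $D^*$ is holomorphic off the line $\sigma=\frac12$, and
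$$D^*(s)\ll\frac{t^2}{|\sigma-\frac12|}.\tag{22}$$
On $\sigma=\frac18$, the second bound in (4), applied at $1-s$, gives
$$D^*(s)\ll t^{\frac12}\big(t^{-\frac34}t^{\frac18+\varepsilon}+t^{-1}\big)+t^{-\frac12}t^{\frac18+\varepsilon}\ll t^{-\frac18+\varepsilon}.\tag{23}$$

Suppose that $D$ has no poles on $\sigma=\frac12$ for large $t$. Then $\log|D^*|$ is subharmonic there. The function $\log|\sigma-\frac12|$ is locally integrable, so averaging the logarithm of (22) over discs of radius $\frac18$ gives $D^*\ll t^2$ near that line as well.

We may therefore apply Phragmén–Lindelöf. Since $D^*$ is bounded on $\sigma=2$, (23) implies that $D^*(\frac32+it)\to0$, and hence $D(\frac32+it)\to0$, as $t\to\infty$.

But on this line $D$ is an absolutely convergent general Dirichlet series with a nonzero coefficient. Its mean square over $0\le t\le R$ therefore has a positive limit as $R\to\infty$. This is a contradiction.

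**Step 3: conclusion.** Since $\frac12-\frac\kappa2=\beta$, (19) shows that $\sum_w\rho_n(w)(\operatorname{Im}w)^u$ has a pole at some $u=\beta+it_0$ with $t_0\ge1$.

Let $S_r(X)$ be the weighted sum in the theorem. For large $\operatorname{Re}u$,
$$\int_0^\infty S_r(X)X^{-u-1}dX=\frac{\Gamma(u)\Gamma(r+1)}{\Gamma(u+r+1)}\sum_w\rho_n(w)(\operatorname{Im}w)^u.$$
Suppose that $S_r(X)=C+o(X^\beta)$. Then the left side is holomorphic for $\operatorname{Re}u>\beta$, and it is $o(1/\varepsilon)$ at $u=\beta+\varepsilon+it_0$ as $\varepsilon\downarrow0$. The gamma quotient does not vanish at $\beta+it_0$, so this contradicts the pole. ∎
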